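# Deviation Rates and Limit Law of the Clauset–Shalizi–Newman Tail-Index Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimator of Clauset, Shalizi and Newman applies the Hill estimator above the threshold that minimizes a Kolmogorov–Smirnov distance. Drees, Janßen, Resnick and Wang derived its limit law for Pareto data under an unproved uniqueness hypothesis. They also conjectured the limit law when the Pareto tail starts at a break point, and they observed heavier than normal error tails in simulations. We determine these tails and prove both the hypothesis and the conjecture. For $n$ Pareto observations, a relative error $\theta$ with $n^{-1/2}\ll\theta\ll1$ has probability $\exp\{-(\mathfrak c+o(1))(n\theta^2)^{1/3}\}$, where $\mathfrak c$ is given by a variational formula. A fixed relative error has probability $\exp\{-\Theta(n^{1/3})\}$, and the limit law has tails $\exp\{-(\mathfrak c+o(1))x^{2/3}\}$. We also obtain the deviation rates under a second-order condition with parameter $\rho<0$.

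**Keywords:** Large deviations, Threshold selection, Hill estimator, Power laws, Small-ball probabilities

## 1 Introduction

City sizes, network degrees and insurance claims are often summarized by the exponent $\alpha$ of a power law. Estimating it requires a choice of the point where the tail begins. The standard choice in much of the applied literature is that of Clauset et al. (2009), known as PLFit. It fits a Pareto law to the $k$ largest observations by the method of Hill (1975), and keeps the $k$ for which the fit is best.

When $k$ is fixed in advance, the risk of a substantial error is well understood. Gösgens et al. (2026) show that a small relative error $\theta$, large compared with the bias and with $k^{-1/2}$, has probability $\exp\{-(1+o(1))k\theta^2/2\}$. They couple the order statistics to independent exponential spacings, which turns the Hill statistic into an average of these spacings plus a uniformly controlled error. Much less is known for PLFit. Drees et al. (2020) left even its limit law conditional for Pareto data, and conjectural for data with a break point.

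We apply the spacing coupling to all values of $k$ at once, and to the goodness-of-fit criterion as well as to the Hill statistic. This gives the moderate deviations of PLFit with their exact constant, the speed of its large deviations, and the limit laws proposed by Drees et al. For Pareto data, selecting the threshold reduces the exponent $n\theta^2$ to its cube root.

### 1.1 Background and preliminaries

Let $X_{1,n}\ge\dots\ge X_{n,n}$ be the order statistics of $n$ independent positive observations with distribution function $F$. Let $U(t)=\inf\{x:F(x)\ge1-1/t\}$. For $1\le k\le n-1$, put

$$
H_k=\frac1k\sum_{i=1}^k\log\frac{X_{i,n}}{X_{k+1,n}},\qquad
D_k=\sup_{y\ge1}\Big|\frac1k\sum_{i=1}^k\mathbf 1\Big\{\frac{X_{i,n}}{X_{k+1,n}}>y\Big\}-y^{-1/H_k}\Big|,\tag{1}
$$

with $D_k=1$ if $H_k=0$. Let $\hat k$ be the smallest minimizer of $D_k$. The PLFit estimator is $\hat\alpha_n=1/H_{\hat k}$.

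**Definition 1.** Suppose that $U(1/s)^\alpha$ is a constant multiple of $e^{r(s)}/s$ for $s\in(0,1)$. We consider three cases.

- **(P)** *Pareto:* $r\equiv0$. We put $t_0=1$.
- **(B)** *Break point:* for some $t_0\in(0,1)$, $r$ vanishes on $(0,t_0]$, and it is Lipschitz and strictly monotone on some interval $[t_0,t_0+\delta_0]$. Its sign just to the right of $t_0$ is $\sigma$.
- **(S)** *Second order:* $r$ has constant sign $\sigma$ near $0$, and $|r|$ is regularly varying at $0$ with index $\beta>0$.

We put $p=2$ in cases (P) and (B), and $p=2+1/\beta$ in case (S).

Case (B) contains the break-point model of Drees et al. (2020, Theorem 3.1). The usual second-order condition with $\rho<0$ and auxiliary function $A$ implies (S), with $\beta=-\rho$ and $r(1/t)\sim\alpha A(t)/\rho$; see de Haan and Ferreira (2006, Section 2.3).

For a locally bounded measurable $f$ on $[0,\infty)$, $t>0$ and $s\in(0,1]$, define

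$$
Z_f(s,t)=\frac1t\Big(f(st)-s(1+\log s)f(t)-st\int_{st}^t\frac{f(y)}{y^2}\,dy\Big),\tag{2}
$$

and set $Z_f(0,t)=0$. Then $Z_f(1,t)=0$ and

$$
|Z_f(s,t)|\le\frac3t\sup_{[st,t]}|f|.\tag{3}
$$

If $f$ is continuous and $f(0)=0$, then $Z_f$ is continuous.

**Definition 2.** The index set $\mathcal T$ and the function $\varphi$ are as follows.

- In case (P), $\mathcal T=(0,1]\times\{0\}$. In case (B), we add to this set the points $(1,v)$ with $\sigma v>0$. In both cases $\varphi(s)=s(1+\log s)$.
- In case (S), $\mathcal T=\{(t,\sigma\beta t^\beta/(1+\beta)):t>0\}$ and $\varphi(s)=s\log s+(1+1/\beta)s(1-s^\beta)$.

The *limit criterion* at $\tau=(t,v)\in\mathcal T$ is
$$M(\tau;f)=\sup_{0\le s\le1}|Z_f(s,t)+v\varphi(s)|.$$

Let $I(f)=\frac12\int_0^\infty f'^2$ if $f$ is absolutely continuous with $f(0)=0$, and $I(f)=\infty$ otherwise. Put

$$
\kappa=\inf\{I(f):M(\tau;f)\ge1\text{ for all }\tau\in\mathcal T\}.\tag{4}
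$$

Lemma 8 shows that $0<\kappa<\infty$.

Finally, let $\theta=\theta_n\in(0,1]$ be an error level. In cases (P) and (B), put $\ell=nt_0$. In case (S), choose $\ell=o(n)$ with $\ell|r(\ell/n)|^3\sim\theta$, which is possible by asymptotic inversion of $s|r(s)|^3$. The speed in our results is

$$
\lambda=(\ell\theta^2)^{1/3}.\tag{5}
$$

### 1.2 Main results

Theorem 2 gives the moderate deviations of PLFit. In all three cases, if $\theta\to0$ and $\lambda\to\infty$, then for either sign

$$
-\log\mathbb P\big(\pm\log(\hat\alpha_n/\alpha)>\theta\big)\sim\mathfrak c\,\lambda,\tag{6}
$$

where

$$
\mathfrak c=\min_{u,z>0}\Big(\frac u2+\frac{\pi^2}{8uz^2}+\kappa z^p\Big)=(p+1)\,\kappa^{1/(p+1)}\Big(\frac\pi{2p}\Big)^{p/(p+1)}.\tag{7}
$$

For fixed $\theta$, Theorem 1 shows that the left side of (6) is of exact order $\lambda$. This order is $n^{1/3}$ in cases (P) and (B). In case (S) with $|r(s)|\sim bs^\beta$, we have $\lambda\sim(n^\beta\theta^{1+2\beta}/b)^{1/(1+3\beta)}$.

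The three terms in (7) describe how an error arises. The top $u\lambda/\theta^2$ observations suggest a wrong exponent. They fit the wrong Pareto law unusually well, to within $z\theta/\lambda$. Every much larger group of observations fits worse than that.

For Pareto data, suppose that we shrink the estimate so that it exceeds $\alpha$ with probability $e^{-L}$, where $1\ll L\ll n^{1/3}$. The Hill estimator on the full sample needs a relative margin of order $\sqrt{L/n}$. By (6), PLFit needs a margin that is larger by a factor of order $L$.

Theorem 3 concerns typical errors in cases (P) and (B). For a standard Brownian motion $B$, the function $M(\cdot;B)$ almost surely has a unique minimizer $(t_*,v_*)$, and
$$\big(\hat k/\ell,\ \sqrt\ell\,(\hat\alpha_n/\alpha-1)\big)\xrightarrow{d}(t_*,\Lambda),\qquad\Lambda=v_*-B(t_*)/t_*.$$
Corollary 2 adds that $-\log\mathbb P(\pm\Lambda>x)\sim\mathfrak c\,x^{2/3}$. In particular, $\Lambda$ has no exponential moments.

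We do not have a closed form for $\kappa$, and for fixed $\theta$ we determine only the order of the exponent. The case $\rho=0$ is not treated.

### 1.3 Related work

**Minimum-distance threshold selection.** The closest work is Drees et al. (2020). They identified the Gaussian field $Z_B$ in an equivalent form, and the drift in case (B). Their Corollary 2.2 gives the limit law in case (P) provided that the minimizer is unique, and their Remark 2.3 leaves uniqueness open. They conjecture the limit law in case (B) after their Theorem 3.1. Bhattacharya et al. (2020) proved consistency for regularly varying tails under continuity assumptions. They also record the uniqueness question as open. Neither paper obtains deviation rates for PLFit or the tails of its limit law.

**Network data.** Voitalov et al. (2019) report slow convergence of PLFit in simulations. Wang (2026) obtains limit laws for degrees in preferential attachment and Norros–Reittu graphs, including uniqueness of the minimizer of a different limit criterion that accounts for integer ties. Those results describe typical fluctuations and do not cover cases (P) and (B).

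**Deviations at a deterministic rank.** From Gösgens et al. (2026) we take the overall method. They use the representation of Rényi (1953), bound the non-Pareto part uniformly outside an event of negligible probability, and obtain lower bounds by changing the law of the top spacings. Their rank is deterministic, so only the first term of (7) has a counterpart in their work.

**Probabilistic tools.** The constant $\pi^2/8$ goes back to Chung (1948), and the blocking in the appendix follows Mogul'skii (1974). Proving uniqueness of an extremum by shifting the underlying randomness is a classical idea; see Kim and Pollard (1990) and Cox (2020). Here $M(\cdot;B)$ is not a Gaussian process, and the work lies in finding a suitable shift.

### 1.4 Organization of this paper

Section 2 develops the coupling and locates $\hat k$. Sections 3 and 4 treat large and moderate deviations. Section 5 proves the limit law and derives its tails. Appendix A contains two small-ball estimates.

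## 2 Coupling and concentration

Raising the data to the power $\alpha$ leaves $D_k$ unchanged, so we take $\alpha=1$ in all proofs. We write $X_i=X_{i,n}$, $\hat H=H_{\hat k}$ and $\hat D=D_{\hat k}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $F$.

### 2.1 Comparison with Pareto samples

Let $G_1<G_2<\cdots$ be the points of a unit Poisson process. Put $V_i=G_i/G_{n+1}$ and $X_i=U(1/V_i)$. By Rényi's representation, the variables $\Delta_i=i\log(G_{i+1}/G_i)$ are independent standard exponentials. They determine the $G_i$, because $G_i/i\to1$. For $i\le j\le n$,

$$
\log\frac{X_i}{X_j}=\sum_{l=i}^{j-1}\frac{\Delta_l}l+r(V_i)-r(V_j).\tag{8}
$$

A superscript $0$ marks a statistic computed with $r\equiv0$. Thus $H_k^0=k^{-1}\sum_{i\le k}\Delta_i$. The statistic $D_k^0$ depends only on the ratios of $\Delta_1,\dots,\Delta_k$, so it is **independent of $H_k^0$**. We also put
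$$S_y=\sum_{i\le y}(\Delta_i-1),\qquad\zeta_y=\sup_{i\ge y}|\log(G_i/i)|,\qquad a_k=\max_{i\le k+1}|r(V_i)|.$$

If $H_k>0$, let $p_i=(X_i/X_{k+1})^{-1/H_k}$. These numbers increase to $p_{k+1}=1$, and

$$
D_k=\max_{i\le k}\max\Big(\frac ik-p_i,\ p_i-\frac{i-1}k\Big)\ge\frac1{2k}.\tag{9}
$$

**Lemma 1.** *Let $y\ge1$ and $x\in(0,1]$.*

(a) $\mathbb P(\sup_{k\ge y}|H_k^0-1|>x)\le2e^{-yx^2/4}$ *and* $\mathbb P(\zeta_y>x)\le2e^{-yx^2/16}$.

(b) $\mathbb P(D_k^0>x)\le Ce^{-ckx^2}$.

(c) *The variable $\log H_k^0$ has density $h\mapsto c_k\exp\{-k(e^h-1-h)\}$, where $\sqrt k/3\le c_k\le\sqrt k$.*

*Proof.* Both $H_k^0$ and $G_k/k$ are averages of independent standard exponentials, and hence reverse martingales. Doob's inequality extends the Chernoff bound to their suprema. The two Chernoff exponents, $x-\log(1+x)$ and $-x-\log(1-x)$, are at least $x^2/4$. Also, $|\log g|>x$ implies $|g-1|>x/2$. This proves (a).

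The ratios $G_i/G_{k+1}$, $i\le k$, are uniform order statistics. Moreover, $|s^{1/h}-s|\le C|h-1|$ for $s\in[0,1]$ and $|h-1|\le1/2$. So (b) follows from (a) and the Dvoretzky–Kiefer–Wolfowitz inequality. Part (c) follows from the gamma density and Stirling's bounds. ∎

Part (b) of the next lemma says that a good fit allows $H_k$ to be read off from two order statistics.

**Lemma 2.** (a) $|H_k-H_k^0|\le2a_k$ *and* $|D_k-D_k^0|\le4a_k/H_k^0$.

(b) *If $i\le j\le k+1$ and $D_k\le i/(4k)$, then*
$$\Big|\frac{\log(X_i/X_j)}{H_k}-\log\frac ji\Big|\le\frac{8kD_k}i.$$

*Proof.* (a) The first bound follows from (8). For the second, we may assume $a_k<H_k^0/4$. Interpolate linearly between the two vectors of log-excesses. Each coordinate and their mean move at speed at most $2a_k$, and the mean stays above $H_k^0/2$. If $y\ge0$ is a coordinate divided by the mean, then $e^{-y}$ moves at speed at most $4a_k(1+y)e^{-y}/H_k^0\le4a_k/H_k^0$. Now use (9).

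(b) By (9), $|p_l-l/k|\le2D_k$ for all $l\le k+1$. Hence $|\log(kp_l/l)|\le4kD_k/i$ for $l\ge i$. Apply this with $l=i$ and $l=j$. ∎

The following linearization is a deterministic statement about a sequence of realizations.

**Lemma 3.** *Suppose that $x\to\infty$, $x/k\to0$ and $\max_{i\le k}|S_i|+ka_k=O(x)$. Suppose also that $\max_{i\le Nx}|S_i|=o(x)$ for every fixed $N$. Put $e_i=r(V_i)-r(V_{k+1})$, $\bar e=k^{-1}\sum_{i\le k}e_i$, and*
$$\Psi_i=Z_S(s,k)-s(e_{i+1}+\bar e\log s),\qquad s=i/k.$$
*Then $D_k=\max_{1\le i\le k}|\Psi_i|+o(x/k)$.*

*Proof.* Summation by parts gives
$$\sum_{l=i+1}^k\frac{\Delta_l}l=-\log s+\frac{S_k}k-\frac{S_i}i+\int_i^k\frac{S_y}{y^2}\,dy+O(1/i).$$
Since $H_k=1+S_k/k+\bar e$, it follows that, whenever $H_k>0$,

$$
H_k\,s\log(p_{i+1}/s)=\Psi_i+O(1/k).\tag{10}
$$

Under our assumptions, $H_k\to1$ and $\Psi_i=O(x/k)$. Put $\Psi_0=0$. By (9), it suffices to show that $p_{i+1}-s=\Psi_i+o(x/k)$ along every sequence of indices $0\le i\le k$ for which $i/x$ has a limit in $[0,\infty]$.

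If $i/x\to\infty$, then (10) gives $p_{i+1}/s\to1$, and the claim follows.

If $i=O(x)$, then $\Psi_i=o(x/k)$. Indeed, $S_i=o(x)$ and $s\log s\to0$. Splitting the integral at $Nx$ gives $i\int_i^k|S_y|y^{-2}dy\le o(x)+O(i/N)$, where $N$ is arbitrary. When the limit of $i/x$ is positive, (10) again gives $p_{i+1}/s\to1$ and the claim. When the limit is zero, monotonicity gives $p_{i+1}\le p_{\lceil\varepsilon x\rceil+1}\le2\varepsilon x/k$ eventually, for every $\varepsilon>0$. ∎

### 2.2 Window statistics

The criteria $D_k$ are strongly dependent. We bound them from below by statistics of separate windows. For $4j\le n-1$, let
$$R_j=\inf_{h>0}\max_{j\le i\le4j}\frac{|\log(X_j/X_i)-h\log(i/j)|}{1+h},\qquad Q_j=\log\frac{X_j}{X_{2j}}-\log\frac{X_{2j}}{X_{4j}}.$$
By (8), $|R_j-R_j^0|\le2a_{4j}$. The statistic $R_j^0$ depends only on $\Delta_j,\dots,\Delta_{4j-1}$.

**Lemma 4.** (a) *If $4j\le k$, then $R_j\le8kD_k/j$.*

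(b) *If $\log(X_j/X_{2j})\le1$, then $R_j\ge\min(1/3,|Q_j|/18)$.*

(c) *If $x\ge1/j$, then $\mathbb P(R_j^0\le x)\le Ce^{-c/(jx^2)}$.*

(d) *If $0<x\le1/40$, then $\mathbb P(R_j^0>x)\ge ce^{-Cjx^2}$.*

*Proof.* (a) If $D_k\le j/(4k)$, take $h=H_k$ and use Lemma 2(b). Otherwise the bound exceeds $2$, whereas letting $h\to\infty$ shows that $R_j\le\log4$.

(b) Suppose that the maximum equals $x\le1/3$ for some $h$. The index $i=2j$ gives $1+h\le6$. The indices $2j$ and $4j$ together give $|Q_j|\le3x(1+h)\le18x$.

(c) Let $b=\lceil Nj^2x^2\rceil$, where $N\ge32$ is an absolute constant chosen below. Take $q=\lfloor3j/b\rfloor$ consecutive blocks $[i,i+b]$ in $[j,4j]$. Associate with each block the variable $\xi=\log(G_{i+b}/G_i)/\log(1+b/i)$. These $q$ variables are independent.

Each $\xi$ has the form $w\Gamma/b$, where $\Gamma$ is gamma distributed with shape $b$, and $w\in[1/4,4]$ is independent of $\Gamma$. If $g_b$ is the density of $\Gamma$, then the density of $\log(1+\xi)$ is at most $\sup_y(4b+y)g_b(y)\le C\sqrt b$.

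If $R_j^0\le x$, there is an $h$ such that $|\xi-h|\le\eta(1+h)$ for all blocks, where $\eta=16jx/b\le1/2$. All the variables $\log(1+\xi)$ then lie within $4\eta$ of the first one. Given the first, each of the others does so with probability at most $8\eta C\sqrt b\le128C/\sqrt N$. Choose $N$ so that this is at most $1/e$. The probability in question is then at most $e^{1-q}$, and $q\ge3/(2Njx^2)-1$.

(d) The events $\{G_{2j}\le2G_j\}$, $\{G_{2j}\le2j\}$ and $\{G_{4j}-G_{2j}\ge2je^{40x}\}$ are independent. By symmetry and Lemma 1(c), their probabilities are at least $1/2$, $c$ and $ce^{-Cjx^2}$. On their intersection, $Q_j^0\le\log2-\log(1+e^{40x})\le-20x$. Apply (b). ∎

**Corollary 1.** (a) *For $J>0$ and $0<x\le1/8$,*
$$\mathbb P(D_k\le x\text{ and }a_k\le x\text{ for some }k\le J)\le Ce^{-c/(Jx^2)}.$$

(b) *For $1/j\le x\le1/40$,*
$$\mathbb P\big(R_i^0>x\text{ for all powers of four }i\in(j,J]\big)\ge\tfrac12e^{-CJx^2}.$$

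*Proof.* (a) Such a $k$ is at least $1/(2x)$. The power of four $j\in(k/16,k/4]$ satisfies $R_j^0\le130x$ and $130x\ge1/j$. Sum Lemma 4(c) over the powers of four up to $J$. The sum has the stated order if $Jx^2\le1$, and otherwise the claim is trivial.

(b) The events are independent. If $c_0$ is small enough, Lemma 4(c) shows that those with $ix^2\le c_0$ hold together with probability at least $1/2$. By Lemma 4(d), each remaining event has probability at least $e^{-Cix^2}$. Multiply these bounds. ∎

In case (S), put $\bar r(s)=\sup_{y\le s}|r(y)|$. As $s\downarrow0$, we have $\bar r(s)\sim|r(s)|$, and $r(ys)/r(s)\to y^\beta$ uniformly for bounded $y>0$ (Bingham et al., 1987, Theorems 1.5.2 and 1.5.3).

**Lemma 5.** *In case (S) there is an $\eta>0$ such that, for large $n$ and all $1\le j\le\eta n$, the inequality $\zeta_j\le\eta$ implies*
$$\min_{k\ge4j}D_k\ge c\,\bar r(j/n)-C\zeta_j.$$

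*Proof.* Let $i=\min(\lfloor k/4\rfloor,\lfloor\eta n\rfloor)$. Then $i\ge j$ and $i/k\ge\min(1/8,\eta/2)$. Also, $|\log(nV_l/l)|\le3\eta$ for $j\le l\le n$. Since $1-2\cdot2^\beta+4^\beta>0$, uniform convergence shows that for small $\eta$,
$$|r(V_i)-2r(V_{2i})+r(V_{4i})|\ge c\,\bar r(i/n),\qquad\log(X_i/X_{2i})\le1.$$
Hence $|Q_i|\ge c\,\bar r(j/n)-4\zeta_j$. Apply Lemma 4(a) and (b). ∎

### 2.3 Locating the selected rank

From now on, either $\lambda\to\infty$, or we are in case (P) or (B) with $\theta=\ell^{-1/2}$ and $\lambda=1$. Put $d=\theta/\lambda$ and $j_0=\lambda/\theta^2$. Then $d\to0$ and

$$
\ell d^2=j_0\theta^2=\frac1{j_0d^2}=\lambda,\qquad j_0=\frac\ell{\lambda^2}.\tag{11}
$$

In case (S), we also have $|r(\ell/n)|\sim d$.

Let $\mathcal G=\{\zeta_{\ell\sqrt d}\le\sqrt d\}$. By Lemma 1(a), $\mathbb P(\mathcal G^c)\le2\exp\{-\lambda/(16\sqrt d)\}$. On $\mathcal G$, we have $nV_i/i\to1$ uniformly for $\ell\sqrt d\le i\le n$. Therefore, on $\mathcal G$ and for large $n$,

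$$
a_k\le2d\ \text{ if }k\le\ell/2,\qquad a_k=o(d)\ \text{ if }k=o(\ell).\tag{12}
$$

**Lemma 6.** *For every $A>0$ there is a $K$ such that, for large $n$, the following hold with probability at least $1-e^{-A\lambda}$:*

(i) *$\mathcal G$ occurs, $\hat D\le Kd$, and $j_0/K\le\hat k\le K\ell$;*

(ii) *when $\lambda\to\infty$, the inequality $\hat k\ge Kj_0$ implies $|\log\hat H|\le\theta$.*

*Proof.* We choose large constants $K_1,K_2,K_3,K$ in this order. Each is chosen so that the exceptional probabilities below are at most $e^{-A\lambda}/10$. We work on $\mathcal G$.

Apply Lemmas 1 and 2(a) at rank $\lfloor\ell/2\rfloor$. By (12), we have $\hat D\le K_1d$ and $\zeta_\ell\le K_1d$, except with probability $Ce^{-cK_1^2\lambda}$.

By Corollary 1(a), (11) and (12), we then have $\hat k>j_0/K_2$, except with probability $Ce^{-cK_2\lambda/K_1^2}$.

In case (S), Lemma 5 gives $D_k\ge(cK_3^\beta-CK_1)d>K_1d$ for $k\ge K_3\ell$. Hence $\hat k\le K_3\ell$. In the other cases this holds as soon as $K_3\ge1/t_0$. This proves (i).

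For (ii), let $i=\lfloor\hat k/(4K_3)\rfloor$, so that $2i\le\ell/2$. Lemma 2(b), (8) and (12) give
$$\hat H\,\big(\log2+O(K_1K_3d)\big)=\log(X_i/X_{2i})=\log2+O(\zeta_i+d).$$
Since $d=o(\theta)$, we obtain $|\log\hat H|\le\theta$ whenever $\zeta_i\le c\theta$. If $\hat k\ge Kj_0$, then $\zeta_i\le\zeta_{Kj_0/(8K_3)}$. The latter exceeds $c\theta$ with probability at most $2e^{-c'K\lambda/K_3}$. ∎

Ranks of order $\ell$ are described by the rescaled walk
$$w_n(t)=\frac{S_{\ell t}}{\ell d}.$$
The next lemma is again deterministic, and it also holds along subsequences.

**Lemma 7.** *Suppose that $\mathcal G$ holds and that $w_n\to f$ locally uniformly, where $f$ is continuous.*

(a) *For every $\tau\in\mathcal T$ there are ranks $k=k_n$ with $D_k/d\to M(\tau;f)$.*

(b) *Suppose that $k/\ell\to t\in(0,\infty)$ and $D_k=O(d)$. Then there are a point $\tau=(t,v)\in\mathcal T$ and a subsequence along which*

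$$
D_k/d\to M(\tau;f),\qquad(1-H_k)/d\to v-f(t)/t.\tag{13}
$$

*Proof.* Suppose that $k/\ell\to t>0$. Then $Z_S(s,k)/d=Z_{w_n}(s,k/\ell)\to Z_f(s,t)$ uniformly in $s$. If $a_k=O(d)$, Lemma 3 applies with $x=\ell d$. Since $H_k=1+S_k/k+\bar e$, it remains to identify the $e_i$.

*Case (P).* Here $e_i=0$, and both claims follow.

*Case (S).* On $\mathcal G$, we have $r(V_i)/d-\sigma(i/\ell)^\beta\to0$ uniformly for $i\le k+1$. Thus $e_{i+1}/d=\sigma t^\beta(s^\beta-1)+o(1)$ and $\bar e/d\to-\sigma\beta t^\beta/(1+\beta)$. This gives (13) for every $t>0$, and hence both claims.

*Case (B).* Ranks with $V_{k+1}\le t_0$ behave as in case (P), and they produce exactly the points $(t,0)$ with $t\le1$.

Next suppose that $k/\ell\to1$ and $r(V_{k+1})/d\to v$. Then $e_i/d\to-v$ for all indices with $V_i\le t_0$. The other indices satisfy $i/k\to1$, and monotonicity gives $|e_i|\le|r(V_{k+1})|$ for them. Hence $\bar e/d\to-v$. The first group of indices contributes $M((1,v);f)+o(1)$ to $\max_i|\Psi_i|/d$. The second contributes at most $|v|+o(1)$. Taking $s=1$ shows that $M((1,v);f)\ge|v|$, so (13) holds.

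To prove (a) for $\tau=(1,v)$ with $v\ne0$, take the first $k$ with $|r(V_{k+1})|\ge|v|d$. Then $k/\ell\to1$. The jumps of $w_n$ tend to zero on compact sets, so $V_{k+1}-V_k\le\Delta_k/k=o(d)$. The Lipschitz condition gives $r(V_{k+1})/d\to v$.

To prove (b), we may assume $V_{k+1}>t_0$, so that $t\ge1$. Put $i=\lfloor\ell/4\rfloor$. Lemma 2(b), (8) and summation by parts give
$$H_k\big(\log(l/i)+O(d)\big)=\log(l/i)+O(d)-r(V_l),\qquad i\le l\le k+1.$$
The choice $l=2i$ shows that $H_k=1+O(d)$, and therefore $a_k=O(d)$. This excludes $t>1$, because $|r|$ is strictly increasing just after $t_0$. Finally, pass to a subsequence along which $r(V_{k+1})/d$ converges. ∎

## 3 Large deviations regime ($\theta$ fixed)

**Theorem 1.** *In cases (P), (B) and (S), for fixed $\theta\in(0,1]$ and either sign,*
$$-\log\mathbb P\big(\pm\log(\hat\alpha_n/\alpha)>\theta\big)\asymp\lambda.$$

The main step is to bound the cost of making PLFit select a misleading small rank. We do so with the exact constant, which Section 4 will need.

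Let $\operatorname{dist}(f,g)=\sum_{N\ge1}2^{-N}\min(1,\sup_{[0,N]}|f-g|)$. The sets $\Phi_A=\{f:I(f)\le A\}$ are compact in this metric. If $\lambda\to\infty$, then $\sqrt\ell\ll\ell d\ll\ell$. The functional moderate deviation principle for centered random walks with unit variance and an exponential moment (Mogul'skii, 1976) then gives, for fixed $f$, $A$ and $\eta>0$,

$$
\mathbb P(\operatorname{dist}(w_n,f)<\eta)\ge e^{-(I(f)+o(1))\lambda},\qquad
\mathbb P(\operatorname{dist}(w_n,\Phi_A)\ge\eta)\le e^{-(A-o(1))\lambda}.\tag{14}
$$

**Lemma 8.** *We have $0<\kappa<\infty$. For every $z>0$,*
$$\inf\{I(f):M(\tau;f)\ge z\text{ for all }\tau\in\mathcal T\}=\kappa z^p.$$

*Proof.* For the scaling in cases (P) and (B), replace $(f,v)$ by $(zf,zv)$. In case (S), replace $f$ by $y^{1+\beta}f(\cdot/y)$ and $t$ by $yt$, where $y^\beta=z$. This multiplies $M$ by $z$ and $I$ by $y^{1+2\beta}=z^p$.

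Since $|f(y)|\le\sqrt{2I(f)y}$, (3) gives $|Z_f(s,t)|\le3\sqrt{2I(f)/t}$. Choosing $(t,v)\in\mathcal T$ with $|v|\,\|\varphi\|_\infty\le1/2$ shows that $\kappa>0$.

For finiteness, let $f'(y)=\mu\mathbf 1\{y\le N\}\log y$ with $N\ge e$. For $t\le N$, a computation gives
$$Z_f(s,t)=\mu\chi(s),\qquad\chi(s)=s\log s\,(1+\tfrac12\log s).$$
In cases (P) and (B), $\chi$ is not a multiple of $\varphi$, so a large $\mu$ makes $f$ admissible in (4). In case (S), fix $s_0$ with $\chi(s_0)\varphi(s_0)\ne0$. Choose $\mu$ so that $\mu\chi(s_0)$ equals the sign of $\sigma\varphi(s_0)$. Then $M\ge1$ for $t\le N$. For $t>N$, (3) gives $M\ge cN^\beta-3|\mu|\log N$, which is at least $1$ for large $N$. ∎

**Lemma 9.** *Suppose that $\lambda\to\infty$. Fix $u,z,c_1>0$, $\varepsilon\in(0,1]$ and a sign, and let $j=\lceil uj_0\rceil$. Suppose that the event*
$$\mathcal A_1=\{D_j^0\le zd,\ \ (1+\varepsilon)\theta\le\pm\log H_j^0\le(1+2\varepsilon)\theta\}$$
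*has probability at least $e^{-(c_1+o(1))\lambda}$. Then*
$$\mathbb P(\pm\log\hat H>\theta)\ge e^{-(c_1+\kappa z^p+o(1))\lambda}.$$

*Proof.* Fix $z'>z$ and a function $f$ with $I(f)<\infty$ and $M(\cdot;f)\ge z'$ on $\mathcal T$. Fix $\gamma\in(0,1)$. For a small $\delta>0$, put $L=\gamma\sqrt\delta$ and $J=\lfloor\delta\ell\rfloor$. In this proof, constants $C$ may depend on $z'$ and $f$, but not on $\gamma$ or $\delta$.

*Step 1: the initial part of $f$ does not matter for $t\ge L$.* We claim that, for small $\delta$,

$$
\sup_{2\delta/t\le s\le1}|Z_f(s,t)+v\varphi(s)|\ge z'\quad\text{for all }(t,v)\in\mathcal T\text{ with }t\ge L.\tag{15}
$$

If $|v|$ exceeds a suitable constant, then $t\ge1$, so $Z_f$ is bounded and a fixed $s$ with $\varphi(s)\ne0$ suffices.

For bounded $v$, it is enough to show that the supremum over $s\le2\delta/t$ tends to zero with $\delta$, uniformly in $t\ge L$. The term $v\varphi(s)$ tends to zero because $s\le2\sqrt\delta/\gamma$. We have $|f(y)|\le C\sqrt y$ everywhere and $f(y)=o(\sqrt y)$ at zero. Hence the first and third terms of (2) are $o(\sqrt\delta)/L$. The second term is at most $Cs^{3/4}t^{-1/2}\le C\gamma^{-5/4}\delta^{1/8}$. This proves (15).

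We fix $\delta<1/4$ so small that also $|f(2\delta)|\le L$, $L\ge2\delta$, and $b:=136z'L/\delta+4\ge2/u$.

*Step 2: excluding the ranks in $(16j,L\ell]$.* Let $\mathcal A_2$ be the event that $R_i^0>bd$ for all powers of four $i\in(j,J/4]$, and that $|S_J-S_j|\le C_1L\ell d$. It depends only on $\Delta_{j+1},\dots,\Delta_J$.

Since $jbd\ge ub/\theta\ge1$, Corollary 1(b) applies. The first requirement therefore has probability at least $\frac12e^{-CJb^2d^2}\ge\frac12e^{-C\gamma^2\lambda}$. By Lemma 1(a), the second fails with probability at most $2e^{-C_1^2\gamma^2\lambda/4}$. For a large constant $C_1$, we obtain $\mathbb P(\mathcal A_2)\ge\frac14e^{-C\gamma^2\lambda}$.

Given $k\in(16j,L\ell]$, let $i$ be the largest power of four not exceeding $\min(k,J)/4$. For large $n$, we have $i>j$ and $k/i\le17L/\delta$. On $\mathcal A_2\cap\mathcal G$, Lemma 4(a) and (12) give

$$
D_k\ge\frac i{8k}(b-4)d\ge z'd.\tag{16}
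$$

*Step 3: making the walk follow $f$.* Fix $\eta>0$ with $6\eta/L<z'-z$, and let $K\ge1$ be chosen below. Put
$$\mathcal A_3=\{|w_n(2\delta)-f(2\delta)|\le\eta\},$$
$$\mathcal A_4=\Big\{\sup_{2\delta\le t\le K}|w_n(t)-w_n(2\delta)-f(t)+f(2\delta)|\le\eta\Big\}.$$

On $\mathcal A_1$ we have $S_j=O(j\theta)=o(\ell d)$. Hence $|w_n(\delta)-f(2\delta)|\le CL$ on $\mathcal A_1\cap\mathcal A_2$. The event $\mathcal A_3$ thus requires the next $(\delta+o(1))\ell$ spacings to have a centered sum within $\eta\ell d$ of a target of size at most $CL\ell d$. Since $\eta\ell d\gg\sqrt\ell$, Lemma 1(c) bounds its conditional probability from below by $ce^{-CL^2\lambda/\delta}=ce^{-C\gamma^2\lambda}$.

The event $\mathcal A_4$ is independent of the first three. By (14), the intersection $\mathcal A$ of all four satisfies

$$
\mathbb P(\mathcal A)\ge\exp\{-(c_1+I(f)+C\gamma^2+o(1))\lambda\}\tag{17}
$$

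for every fixed $K$.

*Step 4: the selected rank.* Choose $A>c_1+I(f)+C\gamma^2$, and take $K$ from Lemma 6. By (14), there are $\eta_n\to0$ such that $\operatorname{dist}(w_n,\Phi_{A+1})\le\eta_n$ with probability at least $1-e^{-A\lambda}$. Intersect $\mathcal A$ with this event and with the event of Lemma 6. The bound (17) remains valid.

On this intersection, Lemma 2(a) and (12) give $\hat D\le D_j\le(z+o(1))d$. By (16), $\hat k\notin(16j,L\ell]$.

Suppose that $\hat k\in[L\ell,K\ell]$ for realizations in the intersection with arbitrarily large $n$. Along a subsequence, $\hat k/\ell$ converges and $w_n$ converges to a continuous $g$, with $|g-f|\le2\eta$ on $[2\delta,K]$. By Lemma 7(b), (3) and (15), $\hat D/d$ then has a limit point of at least $z'-6\eta/L>z$. This is a contradiction.

Hence $j_0/K\le\hat k\le16j$ for large $n$. Let $i=\lfloor\min(j,\hat k)/2\rfloor$, and apply Lemma 2(b) to the pair $(i,2i)$ at both ranks $j$ and $\hat k$. This gives
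$$\log\hat H=\log H_j+O(d)=\log H_j^0+o(\theta),$$
so $\pm\log\hat H>\theta$. Now let $\gamma\downarrow0$ in (17), optimize over $f$ using Lemma 8, and let $z'\downarrow z$. ∎

*Proof of Theorem 1.* Recall that $\log(\hat\alpha_n/\alpha)=-\log\hat H$.

*Upper bound.* Apply Lemma 6 with $A=1$. Outside an event of probability $e^{-\lambda}$, the inequality $|\log\hat H|>\theta$ implies $j_0/K\le\hat k\le Kj_0$. Lemma 2(a) and (12) then give $|H^0_{\hat k}-1|>\theta/4$. By Lemma 1(a), this has probability at most $2e^{-\lambda/(64K)}$.

*Lower bound.* Let $j=\lceil j_0\rceil$, which is of order $\lambda$. From any point of $[-1,1]$, the walk $S$ is still in $[-1,1]$ after one step with probability at least $c$. Hence $\max_{i\le j}|S_i|\le1$ with probability at least $c^j$.

On that event, (10) with $r\equiv0$ gives $|\log(jp^0_{i+1}/i)|\le C/i$ for $1\le i\le j$. Together with $p_1^0\le p_2^0$, this yields $D_j^0\le C/j\le Cd$. By Lemma 1(c) and the independence of $D_j^0$ and $H_j^0$, Lemma 9 applies with $u=\varepsilon=1$, $z=C$ and some finite $c_1$. ∎

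## 4 Moderate deviations regime ($\theta\to0$, $\lambda\to\infty$)

**Theorem 2.** *In cases (P), (B) and (S), suppose that $\theta\to0$ and $\lambda\to\infty$. Then, for either sign and with $\mathfrak c$ as in (7),*
$$-\log\mathbb P\big(\pm\log(\hat\alpha_n/\alpha)>\theta\big)\sim\mathfrak c\,\lambda.$$

The two expressions in (7) agree because the minimum over $u$ equals $\pi/(2z)+\kappa z^p$. We prove the upper and lower bounds separately, under the assumptions of the theorem.

**Lemma 10.** $\mathbb P(|\log\hat H|>\theta)\le e^{-(\mathfrak c-o(1))\lambda}$.

*Proof.* Take $K$ from Lemma 6 with $A=\mathfrak c+1$. By Lemma 1(a), we may also assume that $\sup_{k\ge j_0/K}|H_k^0-1|\le\sqrt\theta$, since this fails with probability at most $2e^{-\lambda/(4K\theta)}$.

On the remaining event, $|\log\hat H|>\theta$ implies that $(\hat k/j_0,\hat D/d)\in[1/K,K]\times[0,K]$. Fix a small $\varepsilon>0$. Cover this rectangle by finitely many squares $[u,u+\varepsilon]\times[z,z+\varepsilon]$ with $(u,z)$ in the rectangle. We show that each square forces two independent unlikely events.

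*The top spacings.* Write $k=\hat k$, $H=H_k^0$ and $D=D_k^0$. By Lemma 2(a), (11) and (12),
$$H\to1,\qquad|H-1|\ge(1-o(1))\theta,\qquad\theta kD\le(u+\varepsilon)(z+\varepsilon)+o(1).$$
For $\varepsilon uj_0\le i\le k$, (9) gives
$$H^{-1}\log(G_{k+1}/G_i)=\log(k/i)+y_i/i,\qquad|y_i|\le(1+o(1))kD.$$
Taking differences, we find for these $i<k$ that
$$\Delta_i/H=1+y_i-y_{i+1}+O\big((1+kD)/i\big).$$

Fix $T>0$, and cut $(\varepsilon uj_0,uj_0-1)$ into blocks of length $b=\lceil T/\theta^2\rceil$. There are $(1-\varepsilon+o(1))u\lambda/T$ complete blocks, and $b=o(k)$. Summing the last display shows that $\theta(S_i-(H-1)i)$ oscillates by at most $2\theta kD+o(1)$ on each block.

Multiply the increment process of $S$ on each block by $\theta$, interpolate it linearly, and rescale time to $[0,T]$. Put $\omega=(u+\varepsilon)(z+\varepsilon)+\varepsilon$. For large $n$, all the resulting paths lie in the set $\mathcal E(T,\omega)$ of Lemma 13. Indeed, the rescaled slope has modulus at least $1-o(1)$, and raising this modulus to $1$ changes the oscillation by $o(1)$.

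Let $\mathcal B_1$ be the event that all these paths lie in $\mathcal E(T,\omega)$. The blocks are deterministic and independent. By Donsker's theorem and Lemma 13, for a sufficiently large fixed $T$,
$$\mathbb P(\mathcal B_1)\le\exp\Big\{-(1-\varepsilon)u\Big(\frac12+\frac{\pi^2}{8\omega^2}-\varepsilon-o(1)\Big)\lambda\Big\}.$$

*The remaining spacings.* Suppose that $A':=\kappa z^p-\varepsilon>0$. We claim that there is an $\eta>0$ such that, for large $n$, the event $\mathcal G\cap\{\hat D\ge zd\}$ implies $\operatorname{dist}(w_n,\Phi_{A'})\ge3\eta$. Otherwise, some sequence of such realizations has $w_n\to f\in\Phi_{A'}$. Lemma 7(a) then gives $M(\tau;f)\ge z$ for every $\tau$, which contradicts Lemma 8.

Put $\tilde w_n(t)=w_n(t)-w_n(\min(t,Kj_0/\ell))$. This process is independent of $\mathcal B_1$. We have $j_0/\ell\to0$, and each set $\Phi_{A''}$ is equicontinuous. So (14) shows that $\mathbb P(\operatorname{dist}(w_n,\tilde w_n)>\eta)$ is eventually below $e^{-A''\lambda}$ for every $A''$.

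Apart from this negligible event, $\mathcal B_2=\{\operatorname{dist}(\tilde w_n,\Phi_{A'})\ge2\eta\}$ must occur. By the same comparison and (14),
$$\mathbb P(\mathcal B_2)\le e^{-(\kappa z^p-\varepsilon-o(1))\lambda}.$$
If $A'\le0$, let $\mathcal B_2$ be the sure event.

*Conclusion.* Multiply the two bounds and sum over the squares. Then let $\varepsilon\downarrow0$. By compactness of the rectangle, the lower limit of the smallest exponent is at least
$$\inf_{u,z>0}\Big(\frac u2+\frac{\pi^2}{8uz^2}+\kappa z^p\Big)=\mathfrak c.\qquad∎$$

**Lemma 11.** *For either sign, $\mathbb P(\pm\log\hat H>\theta)\ge e^{-(\mathfrak c+o(1))\lambda}$.*

*Proof.* Let $(u,z)$ attain the minimum in (7). Put $j=\lceil uj_0\rceil$ and $x=zjd$. Then $x\sim uz/\theta\to\infty$ and $j/x^2\sim\lambda/(uz^2)\to\infty$. Lemma 14 bounds $\mathbb P(D_j^0\le zd)$ from below, and Lemma 1(c) bounds the probability of the condition on $H_j^0$ in Lemma 9. By independence, Lemma 9 applies with
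$$c_1=\frac{\pi^2}{8uz^2}+(1+2\varepsilon)^2\frac u2.$$
Let $\varepsilon\downarrow0$. ∎

Lemmas 10 and 11 together prove Theorem 2.

## 5 Weak convergence regime ($\lambda=1$)

In this section we are in case (P) or (B), so $\ell=nt_0$. Let $B$ be a standard Brownian motion.

**Theorem 3.** *Almost surely, $M(\cdot;B)$ has a unique minimizer $(t_*,v_*)$ on $\mathcal T$. With $\Lambda=v_*-B(t_*)/t_*$,*
$$\Big(\frac{\hat k}\ell,\ \sqrt\ell\Big(\frac{\hat\alpha_n}\alpha-1\Big),\ \sqrt\ell\,D_{\hat k}\Big)\xrightarrow{d}\big(t_*,\ \Lambda,\ M((t_*,v_*);B)\big).$$

We first exclude ties. The idea is to perturb the path so that the criterion at the smaller of two ranks falls faster than it can fall at the larger.

**Lemma 12.** *Almost surely, $M(\cdot;B)$ has at most one minimizer.*

*Proof.* By (2), the function $s\mapsto Z_B(s,t)+v\varphi(s)$ differs from $B(st)/t$ by a function that is continuously differentiable on $(0,1)$. Since $B$ is nowhere differentiable, $M(\tau;B)>0$ for all $\tau$, almost surely.

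*A family of shifts.* For rational $q\in(0,1)$, let $\mathcal H_q$ be the set of smooth $h$ with compact support in $(0,q)$ such that $|h|\le1$ and $\int h(y)y^{-1}dy=0$. Fix a countable subset that is dense in the supremum norm.

For $h\in\mathcal H_q$, put $\tilde h(t)=h(t)-\int_0^th(y)y^{-1}dy$. This function is smooth and compactly supported in $(0,q)$, and $\tilde h'(y)/y=(h(y)/y)'$. Integration by parts in (2) gives

$$
Z_{\tilde h}(s,t)=h(st)/t\qquad\text{for }t\ge q.\tag{18}
$$

For rational $0<a<b<1$ and $f\in C[0,1]$ with $f(0)=0$, define
$$\Theta(f)=\inf_{\tau:\,t\le a}M(\tau;f)-\inf_{\tau:\,t\ge b}M(\tau;f).$$
Let $\mathcal N(a,b,h)$ be the set of $f$ such that $\Theta(f)=0$ and $\Theta(f+\xi\tilde h)<0$ for all sufficiently small $\xi>0$. This set is measurable, because $\Theta$ is measurable and is Lipschitz in the direction $\tilde h$.

For each $f$, every point of $\{\xi:f+\xi\tilde h\in\mathcal N(a,b,h)\}$ is isolated from the right, so this set is countable. By Fubini's theorem, $\mathbb P(B+\xi\tilde h\in\mathcal N(a,b,h))=0$ for almost every $\xi$. The Cameron–Martin theorem gives $\mathbb P(B\in\mathcal N(a,b,h))=0$.

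*Minimizers with different first coordinates.* Suppose that $(t_1,v_1)$ and $(t_2,v_2)$ are minimizers with $t_1<t_2$ and common value $m>0$. Then $v_1=0$. The function $Z_B(\cdot,t_1)$ is continuous and vanishes at $0$ and $1$. Hence the sets $E_\pm=\{st_1:Z_B(s,t_1)=\pm m\}$ are disjoint compact subsets of $(0,t_1)$.

Choose rationals with $q<t_1<a<b<t_2$ and $E_\pm\subset(0,q)$. There is an $h\in\mathcal H_q$ that equals $\mp1$ on $E_\pm$. Indeed, the integral constraint can be met by changing $h$ near zero, because $\int_0dy/y$ diverges. So the dense subset contains an $h$ with $\mp h>a/b$ on $E_\pm$. By (18) and compactness, for all small $\xi>0$,
$$M((t_1,0);B+\xi\tilde h)\le m-\frac{\xi a}{bt_1}<m-\frac\xi b\le\inf_{\tau:\,t\ge b}M(\tau;B+\xi\tilde h).$$
Since $\Theta(B)=0$, the path $B$ lies in one of countably many null sets.

*Minimizers with the same first coordinate.* These must be $(1,v_1)$ and $(1,v_2)$ with $v_1<v_2$. The convex function $v\mapsto M((1,v);B)$ is then constant on $[v_1,v_2]$. Take a rational $v\in(v_1,v_2)$ and a point $s$ at which the supremum is attained. Then $\varphi(s)=0$, since otherwise a small change of $v$ would increase $M$. As $M>0$, this forces $s=1/e$.

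Thus $Z_B(\cdot,1)+v\varphi$ has a local extremum at $1/e$. This has probability zero, because the right difference quotients of $B$ at a fixed time are almost surely unbounded above and below. ∎

*Proof of Theorem 3.* Take $\theta=d=\ell^{-1/2}$, so that $\lambda=1$ and $j_0=\ell$. By the theorems of Donsker and Skorokhod, we may assume that $w_n\to B$ locally uniformly, almost surely.

Given $\varepsilon>0$, choose $K$ such that the event $\Omega_n$ in Lemma 6(i) has probability at least $1-\varepsilon$ for large $n$. Fix a realization and an infinite sequence of $n$ along which $\Omega_n$ occurs. By Lemma 7(b), there is a subsequence along which $\hat k/\ell\to t$ and (13) holds at $k=\hat k$, for some $\tau=(t,v)\in\mathcal T$. By Lemma 7(a) and the minimality of $\hat D$, this $\tau$ minimizes $M(\cdot;B)$.

The events $\Omega_n$ occur infinitely often with probability at least $1-\varepsilon$. Since $\varepsilon$ is arbitrary, a minimizer exists almost surely, and by Lemma 12 it is unique. All the subsequential limits therefore agree. Thus the distance between $(\hat k/\ell,(1-\hat H)/d,\hat D/d)$ and the claimed limit, multiplied by $\mathbf 1_{\Omega_n}$, tends to zero almost surely. This gives convergence in probability. Finally, $\hat\alpha_n/\alpha-1=(1-\hat H)/\hat H$. ∎

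**Remark 1.** The process $W(t)=-t\int_t^\infty y^{-1}dB(y)$ is a standard Brownian motion, and $B(t)=W(t)-\int_0^tW(y)y^{-1}dy$. Hence
$$Z_B(s,t)=\frac{W(st)-sW(t)}t+\Big(\int_0^1\frac{W(tx)}{tx}\,dx-\frac{W(t)}t\Big)s\log s.$$
This is the field of Drees et al. (2020), whose rank $k$ is our $k+1$. In case (P), Theorem 3 makes their Corollary 2.2 unconditional. In case (B), Brownian scaling by $t_0$ turns Theorem 3 into their conjecture, with $T^*=t_0t_*$ and $V^*=v_*/\sqrt{t_0}$ on $\{t_*=1\}$.

**Corollary 2.** *For either sign, as $x\to\infty$,*
$$-\log\mathbb P(\pm\Lambda>x)\sim3\Big(\frac{\pi^2\kappa}{16}\Big)^{1/3}x^{2/3}.$$

*Proof.* Let $x_i\to\infty$ be continuity points of the law of $\pm\Lambda$. By Theorem 3, we can choose an increasing sequence $n_i$ such that $\theta_{n_i}:=x_i/\sqrt{n_it_0}\to0$ and
$$\big|\mathbb P(\pm\log(\hat\alpha_{n_i}/\alpha)>\theta_{n_i})-\mathbb P(\pm\Lambda>x_i)\big|\le e^{-x_i}.$$
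Along this sequence, $\lambda=x_i^{2/3}$. By Theorem 2, the first probability equals $\exp\{-(\mathfrak c+o(1))x_i^{2/3}\}$, which dominates $e^{-x_i}$. Monotonicity extends the conclusion to all $x\to\infty$. Finally, put $p=2$ in (7). ∎

## Appendix A Small-ball estimates

We use two classical consequences of the eigenfunction expansion for Brownian motion in an interval; see Chung (1948) and Feller (1951). Write $\operatorname{osc}=\sup-\inf$. For fixed $\omega>0$ and $\varepsilon\in(0,1)$, as $T\to\infty$,

$$
\mathbb P\big(\operatorname{osc}_{[0,T]}B\le2\omega\big)=e^{-\pi^2T/(8\omega^2)+o(T)},\tag{19}
$$

$$
\mathbb P\big(\sup\nolimits_{[0,T]}|B|<1,\ |B(T)|<\varepsilon\big)=e^{-\pi^2T/8+o(T)}.\tag{20}
$$

**Lemma 13.** *Let $\mathcal E(T,\omega)$ be the set of $g\in C[0,T]$ such that $\operatorname{osc}_{t\le T}(g(t)-\mu t)\le2\omega$ for some $\mu$ with $|\mu|\ge1$. This set is closed, and*
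$$\limsup_{T\to\infty}\frac1T\log\mathbb P\big(B\in\mathcal E(T,\omega)\big)\le-\frac12-\frac{\pi^2}{8\omega^2}.$$

*Proof.* The slopes $\mu$ stay bounded along a convergent sequence of paths, so the set is closed.

Fix $\eta>0$. At the price of replacing $2\omega$ by $2\omega+\eta$, we may restrict $|\mu|$ to the values $1+i\eta/T$, $i=0,1,\dots$. For each such $\mu$, the Cameron–Martin formula bounds the probability by
$$e^{-\mu^2T/2+|\mu|(2\omega+\eta)}\;\mathbb P\big(\operatorname{osc}_{[0,T]}B\le2\omega+\eta\big).$$
The first factors sum to $e^{-T/2+o(T)}$. Apply (19) and let $\eta\downarrow0$. ∎

**Lemma 14.** *If $x\to\infty$ and $j/x^2\to\infty$, then*
$$\mathbb P(D_j^0\le x/j)\ge\exp\{-(\pi^2/8+o(1))\,j/x^2\}.$$

*Proof.* Fix $\varepsilon\in(0,1)$. Let $\mathcal O$ be the open set of paths $g$ on $[0,2T]$ with
$$\sup|g|<1+\varepsilon,\qquad|g(2T)|<2\varepsilon,\qquad\Big|\frac1{2T}\int_0^{2T}g\Big|<\varepsilon.$$

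There is an interval of length $\varepsilon$ that contains $T^{-1}\int_0^TB$ on a fraction at least $\varepsilon/3$ of the event in (20). Suppose that $B$ on $[0,T]$ and the negative of its increment process on $[T,2T]$ both lie in this subevent. Then $B\in\mathcal O$. By independence and symmetry, we can therefore fix $T$ so large that, for either sign,
$$\mathbb P(B\in\mathcal O,\ \pm B(2T)>0)>e^{-(\pi^2/8+\varepsilon)2T}.$$

Let $b=\lceil2Tx^2\rceil$, and choose an integer $i_0\in[b/\varepsilon,b/\varepsilon+b]$ such that $b$ divides $j-i_0$. We first require
$$\max_{i\le i_0}|S_i|\le\varepsilon x,\qquad\max_{i\le x^{3/2}}|S_i|\le x^{7/8}.$$
By Donsker's theorem and Kolmogorov's inequality, this has probability bounded away from zero.

On each subsequent block of length $b$, we require that the interpolated increment process of $S/x$, rescaled to $[0,2T]$, lies in $\mathcal O$. We also require its endpoint to be negative if $S\ge0$ at the start of the block, and positive otherwise. By Donsker's theorem, all the requirements hold with probability at least $\exp\{-(\pi^2/8+\varepsilon+o(1))j/x^2\}$.

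On this event, $|S|\le2\varepsilon x$ at all block endpoints, including $j$. Moreover, $|S|\le(1+3\varepsilon)x$ throughout, and every block average of $S$ has modulus at most $4\varepsilon x$. Within a block, the weight $y^{-2}$ varies by a factor $1+O(\varepsilon)$. Therefore
$$\Big|i\int_i^j\frac{S_y}{y^2}\,dy\Big|\le C\varepsilon x\qquad(1\le i\le j).$$
Indeed, the complete blocks contribute $O(\varepsilon x)$, and the range below $i_0$ contributes at most $\varepsilon x$. An incomplete block starting at $i\ge i_0$ contributes at most $4xb/i\le4\varepsilon x$.

By (2) and Lemma 3 with $r\equiv0$, we eventually have $D_j^0\le(1+C\varepsilon)x/j$ on this event. Replace $x$ by $x/(1+C\varepsilon)$ and let $\varepsilon\downarrow0$. ∎

## References

Bhattacharya, A., Chen, B., van der Hofstad, R., Zwart, B. (2020). Consistency of the PLFit estimator for power-law data. arXiv:2002.06870.

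Bingham, N.H., Goldie, C.M., Teugels, J.L. (1987). *Regular Variation*. Cambridge University Press.

Chung, K.L. (1948). On the maximum partial sums of sequences of independent random variables. *Trans. Amer. Math. Soc.* 64, 205–233.

Clauset, A., Shalizi, C.R., Newman, M.E.J. (2009). Power-law distributions in empirical data. *SIAM Rev.* 51, 661–703.

Cox, G. (2020). Almost sure uniqueness of a global minimum without convexity. *Ann. Statist.* 48, 584–606.

de Haan, L., Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. Springer.

Drees, H., Janßen, A., Resnick, S.I., Wang, T. (2020). On a minimum distance procedure for threshold selection in tail analysis. *SIAM J. Math. Data Sci.* 2, 75–102.

Feller, W. (1951). The asymptotic distribution of the range of sums of independent random variables. *Ann. Math. Statist.* 22, 427–432.

Gösgens, M., van Parys, B.P.G., Zwart, B. (2026). Large and moderate deviations for conservative tail-index estimation. arXiv:2609.31127.

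Hill, B.M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* 3, 1163–1174.

Kim, J., Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* 18, 191–219.

Mogul'skii, A.A. (1974). Small deviations in a space of trajectories. *Theory Probab. Appl.* 19, 726–736.

Mogul'skii, A.A. (1976). Large deviations for trajectories of multi-dimensional random walks. *Theory Probab. Appl.* 21, 300–315.

Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4, 191–231.

Voitalov, I., van der Hoorn, P., van der Hofstad, R., Krioukov, D. (2019). Scale-free networks well done. *Phys. Rev. Research* 1, 033034.

Wang, T. (2026). Automatic threshold selection leaves finite-degree bias in network power-law fits. arXiv:2611.16817.
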